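\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
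\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{The sharp range for the local version of Katona's intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankl conjectured that for $n>2k$ every intersecting family $\cF\subseteq[n]^{(k)}$ has a vertex $i$ whose link satisfies $|\partial\cF(i)|\ge|\cF(i)|$. Sales and Sch\"ulke proved this for $n>\binom{k+1}{2}$. We prove it for all $n\ge 2k$ once $n$ exceeds an absolute constant. This range is best possible, and the result settles the conjecture for all but finitely many pairs $(n,k)$. For every $k\ge2$ we also show that the inequality fails for at most $4k-5$ vertices, and we give a linear bound for cross-intersecting families. As a consequence, a conjecture of Kiselev, Kupavskii and Patk\'os on antichains holds on every sufficiently large ground set.
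\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $[n]=\{1,\dots,n\}$, and $\cP(V)$ and $V^{(k)}$ for the families of all subsets and of all $k$-subsets of a set $V$. Braces around singletons are usually omitted. Two families are \emph{cross-intersecting} if every member of the first meets every member of the second, and a family is \emph{intersecting} if it is cross-intersecting with itself. The \emph{shadow} of $\cF$ is $\partial\cF=\{F\setminus x:x\in F\in\cF\}$. A classical theorem of Katona connects these notions.

\begin{theorem}[\cite{K64}]\label{thm:Katona}
Every intersecting family $\cF\subseteq[n]^{(k)}$ satisfies $|\partial\cF|\ge|\cF|$.
\end{theorem}

Frankl~\cite{F76} showed that at least one of two cross-intersecting uniform families satisfies the same inequality. Refinements for large families were found by Frankl and Katona~\cite{FK} and by Liu and Mubayi~\cite{LM}.

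This paper concerns the local form of Theorem~\ref{thm:Katona}. For $\cF\subseteq\cP(V)$ and $i\in V$, let
\[
\cF(i)=\{F\setminus i:i\in F\in\cF\}\qquad\text{and}\qquad \cF(\overline i)=\{F\in\cF:i\notin F\}.
\]
Both are regarded as families on $V\setminus i$, and $\cF(i)$ is the \emph{link} of $i$. We abbreviate $(\cF(i))(\overline x)$ to $\cF(i,\overline x)$.

\begin{conj}[Frankl~\cite{F21}]\label{conj:Frankl}
If $n>2k$ and $\cF\subseteq[n]^{(k)}$ is intersecting, then $|\partial\cF(i)|\ge|\cF(i)|$ for some $i\in[n]$.
\end{conj}

Sales and Sch\"ulke~\cite{SS} proved this for $n>\binom{k+1}{2}$, which to our knowledge is the best range obtained so far. Our main result gives the whole conjectured range, and also the case $n=2k$, on every large ground set.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that for $n\ge\max\{2k,n_0\}$, every intersecting family $\cF\subseteq[n]^{(k)}$ has a vertex $i\in[n]$ with $|\partial\cF(i)|\ge|\cF(i)|$.
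\end{theorem}

The bound $2k$ is sharp, because the inequality fails at every vertex of $[2k-1]^{(k)}$. Our proof uses compactness and gives no value for $n_0$. Thus Conjecture~\ref{conj:Frankl} remains open for a finite, but unspecified, set of pairs $(n,k)$.

We also prove an explicit linear bound that holds for every $k$ and has a stronger conclusion. It is convenient to state it in the following terms.

\begin{dfn}
A uniform family $\cH$ is \emph{deficient} if $|\partial\cH|<|\cH|$. It is \emph{expanding} if none of its subfamilies is deficient.
\end{dfn}

In particular, expanding families are pseudo-intersecting in the sense of~\cite{SS}. There it is shown that at most $\binom{k+1}{2}$ vertices of an intersecting family have a link that is not pseudo-intersecting.

\begin{theorem}\label{thm:linear}
Let $k\ge2$ and let $\cF\subseteq[n]^{(k)}$ be intersecting. Then $\cF(i)$ is expanding for all but at most $4k-5$ vertices $i$. In particular, Conjecture~\ref{conj:Frankl} holds for $n\ge4k-4$.
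\end{theorem}

For cross-intersecting families, Sales and Sch\"ulke found a vertex at which one of the two links is not deficient, provided that $n>k\ell$. This bound can be made linear as well.

\begin{theorem}\label{thm:cross}
Let $k,\ell\ge2$ and let $\cF\subseteq[n]^{(k)}$ and $\cG\subseteq[n]^{(\ell)}$ be cross-intersecting. Then for all but at most $4(k+\ell)-11$ vertices $i$, at least one of $\cF(i)$ and $\cG(i)$ is expanding.
\end{theorem}

A family is \emph{$s$-union} if the union of any two members has size at most $s$, and an \emph{antichain} if no member contains another. Kiselev, Kupavskii and Patk\'os (see~\cite{F21}) conjectured that for $n>2\ell+1$, every $(2\ell+1)$-union antichain in $\cP([n])$ has minimum degree at most $\binom{n-1}{\ell-1}$. Frankl~\cite{F21} proved this for $n\ge\ell^3+\ell^2+\frac32\ell$ and reduced it to the local shadow problem. In this way it was obtained for $n>\binom{\ell+2}{2}$ in~\cite{SS}. The same reduction now leaves only finitely many cases.

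\begin{cor}\label{cor:KKP}
Let $\ell\ge1$ and $n>2\ell+1$, and suppose that $n\ge\min\{4\ell,n_0\}$. Then every $(2\ell+1)$-union antichain in $\cP([n])$ has minimum degree at most $\binom{n-1}{\ell-1}$.
\end{cor}

In all our proofs, the vertex $i$ is one of smallest Shapley value~\cite{Sh,Ow} in a suitable up-set. We compare its link with the shadow of the link through an exact identity (Lemma~\ref{lem:identity}), and the task is to bound a non-negative boundary term in this identity from below. A simple estimate gives Theorems~\ref{thm:linear} and~\ref{thm:cross}. For Theorem~\ref{thm:main} we use entropy when $n-2k$ is large. When $n-2k$ is bounded, we pass to a limit and apply a variant of the correlation inequality with which Chang, Liu and Liu~\cite{CLL} recently proved Chv\'atal's conjecture.

\section{Tools}\label{sec:tools}

Let $V$ be a set of size $m$. We identify families with their indicator functions, and we write $\cH^\uparrow$ for the up-set generated by $\cH$. The \emph{density} of $\cH\subseteq V^{(r)}$ is $|\cH|/\binom mr$. For $g\colon\cP(V)\to\RR$, put $\nabla_xg(X)=g(X\cup x)-g(X\setminus x)$. Let $\EE_p$ denote expectation over a random set that contains each vertex independently with probability $p$, and define
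\[
\Psi(g)=\int_0^1\EE_pg\,dp=\frac1{m+1}\sum_{s=0}^m\binom ms^{-1}\sum_{X\in V^{(s)}}g(X).
\]
This quantity does not change if we add vertices on which $g$ does not depend, or if we replace $g(X)$ by $g(V\setminus X)$.

Call a vertex $x$ \emph{critical} for an up-set $\cU$ if $\Psi(\cU(\overline x))\le\frac12$. Suppose that $\Psi(\cU)=\frac12+\eps$ with $\eps>0$. Then every critical vertex $x$ satisfies
\begin{equation}\label{eq:critical}
\int_0^1p\,\EE_p\nabla_x\cU\,dp=\Psi(\cU)-\Psi(\cU(\overline x))\ge\eps .
\end{equation}
The sum of these integrals over all $x\in V$ is $\int_0^1p\,\frac{d}{dp}\EE_p\cU\,dp=\frac12-\eps$. Hence
\begin{equation}\label{eq:epssmall}
\eps\le\frac1{2(q+1)}\qquad\text{if $\cU$ has at least $q$ critical vertices.}
\end{equation}

Our first lemma selects the vertex.

\begin{lemma}\label{lem:vertex}
Let $\cU,\cW\subseteq\cP([n])$ be cross-intersecting and let $\emptyset\ne I\subseteq[n]$. Then there is an $i\in I$ such that $\Psi(\cU(i,\overline x))+\Psi(\cW(i,\overline x))\le1$ for all $x\in I\setminus i$.
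\end{lemma}

\begin{proof}
Choose $i\in I$ so as to minimise the Shapley value $\Psi(\nabla_i\cU)$, and let $x\in I\setminus i$. Expanding in the coordinates $i$ and $x$ gives
\[
\EE_p\,\cU(i,\overline x)-\EE_p\,\cU(x,\overline i)=\EE_p\nabla_i\cU-\EE_p\nabla_x\cU,
\]
so $\Psi(\cU(i,\overline x))\le\Psi(\cU(x,\overline i))$. No member of $\cU(x,\overline i)$ is the complement in $[n]\setminus\{i,x\}$ of a member of $\cW(i,\overline x)$. Therefore $\Psi(\cU(x,\overline i))+\Psi(\cW(i,\overline x))\le1$.
\end{proof}

Next we relate $\Psi$ to shadows. For $A\subseteq V$, let $\EE_A^{\alpha,\beta}$ denote expectation over a random set that contains each vertex of $A$ with probability $\alpha$ and each other vertex with probability $\beta$, independently. For $x\notin S$ put
\[
w_g(S,x)=\iint_{0\le\beta\le\alpha\le1}\EE_S^{\alpha,\beta}\nabla_xg\;d\alpha\,d\beta .
\]
Given $\cH\subseteq V^{(r)}$ with $r\ge1$, define
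\[
\cB_x=\{S\in\partial\cH:x\notin S\text{ and }S\cup x\notin\cH\}
\qquad\text{and}\qquad
W(g)=\sum_{x\in V}\sum_{S\in\cB_x}w_g(S,x).
\]
If $g$ is increasing, then all $w_g(S,x)$ are non-negative. Note also that
\begin{equation}\label{eq:Bx}
|\cB_x|=|\partial\cH|-|(\partial\cH)(x)|-|\cH(x)|.
\end{equation}

\begin{lemma}\label{lem:identity}
For every $\cH\subseteq V^{(r)}$ and every $g\colon\cP(V)\to\RR$,
\begin{equation}\label{eq:identity}
\Psi(g)\big(|\cH|+|\partial\cH|\big)=\sum_{H\in\cH}\int_0^1\EE_H^{1,\beta}g\,d\beta+\sum_{S\in\partial\cH}\int_0^1\EE_S^{\alpha,0}g\,d\alpha+W(g).
\end{equation}
In particular, every up-set $\cU\supseteq\cH$ satisfies
\begin{equation}\label{eq:basic}
\Psi(\cU)\big(|\cH|+|\partial\cH|\big)\ge|\cH|+\frac{|\cU\cap\partial\cH|}{r}+W(\cU),
\end{equation}
and so $\Psi(\cU)>\frac12$ if $\cH$ is deficient.
\end{lemma}

\begin{proof}
We have $\frac{\partial}{\partial\alpha}\EE_A^{\alpha,\beta}g=\sum_{x\in A}\EE_A^{\alpha,\beta}\nabla_xg$ and $\frac{\partial}{\partial\beta}\EE_A^{\alpha,\beta}g=\sum_{x\notin A}\EE_A^{\alpha,\beta}\nabla_xg$. Since $\nabla_xg$ does not depend on the coordinate $x$, integrating over the triangle gives
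\begin{align}
\sum_{x\in H}w_g(H\setminus x,x)&=\int_0^1\EE_H^{1,\beta}g\,d\beta-\Psi(g),\label{eq:out}\\
\sum_{x\notin S}w_g(S,x)&=\Psi(g)-\int_0^1\EE_S^{\alpha,0}g\,d\alpha.\label{eq:in}
\end{align}
The sum of~\eqref{eq:in} over $S\in\partial\cH$ minus the sum of~\eqref{eq:out} over $H\in\cH$ is $W(g)$. This proves~\eqref{eq:identity}. For~\eqref{eq:basic}, note that $\EE_H^{1,\beta}\cU=1$ for $H\in\cH$ and $\EE_S^{\alpha,0}\cU\ge\alpha^{r-1}$ for $S\in\cU\cap\partial\cH$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:main}. We begin with a second formula for the weights:
\begin{equation}\label{eq:erasure}
w_g(S,x)=\frac1{m(m+1)}\sum_{j=0}^{m-1}\ \EE_{T\in(V\setminus x)^{(j)}}\sum_s\EE\big[\nabla_xg(X)\,\big|\,X\in(V\setminus x)^{(s)},\ X\cap T=S\cap T\big].
\end{equation}
Here $T$ and $X$ are uniform, and $s$ ranges over the sizes for which such an $X$ exists. To see this, substitute $\beta=(1-\rho)p$ and $\alpha=\rho+\beta$, with Jacobian $1-\rho$. The random set then copies $S$ on a $\rho$-random set $T\subseteq V\setminus x$ and is $p$-random elsewhere. If $|T|=j$, integration over $p$ gives each of the $m-j$ possible sizes the weight $1/(m-j)$. Finally, $\binom{m-1}{j}\int_0^1\rho^j(1-\rho)^{m-j}\,d\rho=\frac{m-j}{m(m+1)}$.

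We use two published theorems. The Kruskal--Katona theorem~\cite{Kr,K68} says that initial segments of the colexicographic order minimise the shadow among uniform families of a given size. By double counting, $[2r-1]^{(r)}$ is expanding. For $r\ge2$, an initial segment of size at most $\binom{2r-1}{r}+\binom{2r-3}{r-1}$ consists of a subfamily of $[2r-1]^{(r)}$ and some sets $K\cup\{2r\}$ with $K\in[2r-3]^{(r-1)}$, so it is not deficient. Hence every deficient $r$-uniform family $\cH$ with $r\ge2$ satisfies
\begin{equation}\label{eq:KK}
|\cH|>\binom{2r-1}{r}+\binom{2r-3}{r-1}\ge\frac54\binom{2r-1}{r}.
\end{equation}

A function or family is a \emph{$J$-junta} if its value at $X$ depends only on $X\cap J$. The \emph{total influence} of $f\colon\cP(V)\to\{0,1\}$ is $\mathrm{Inf}(f)=\sum_x\EE_{1/2}|\nabla_xf|$.

\begin{theorem}[Friedgut~\cite{Fr}]\label{thm:Friedgut}
For every $f\colon\cP(V)\to\{0,1\}$ and $\eta\in(0,1)$, there is a Boolean $J$-junta with $|J|\le\exp(O(\mathrm{Inf}(f)/\eta))$ that differs from $f$ on at most $\eta2^{|V|}$ sets. The implied constant is absolute.
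\end{theorem}

The next lemma will bound the terms of~\eqref{eq:erasure} from below.

\begin{lemma}\label{lem:mixing}
There is an absolute constant $c>0$ such that the following holds for every $K\ge1$ and all $N\ge t\ge t_0(K)$. Let $a,s\in[N/5,4N/5]$ with $|a-s|\le t$, and let $0\le j\le KN/t$. Let $\cB\subseteq[N]^{(a)}$ have density at least $e^{-Kt}$, and let $\cQ\subseteq[N]^{(s)}$ have density $\rho\ge t^{-3}$. Choose $S\in\cB$ and $T\in[N]^{(j)}$ uniformly and independently, and then choose $X\in[N]^{(s)}$ uniformly subject to $X\cap T=S\cap T$. Then $\PP(X\in\cQ)\ge c\rho$.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Write $\nu^{\cA}_T$ for the law of the trace on $T$ of a uniform member of $\cA$, write $\lambda^p_T$ for the law of a $p$-random subset of $T$, and let $D(\cdot\|\cdot)$ denote relative entropy. For $b\in[N/5,4N/5]$, $|T|\le N/2$ and $A\subseteq T$, Stirling's formula gives
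\begin{equation}\label{eq:stirling}
\frac{\nu_T^{[N]^{(b)}}(A)}{\lambda_T^{b/N}(A)}
=\frac{\PP(\mathrm{Bin}(N-|T|,b/N)=b-|A|)}{\PP(\mathrm{Bin}(N,b/N)=b)}\le C_0
\end{equation}
for an absolute constant $C_0\ge1$. So if $\cA\subseteq[N]^{(b)}$ has density $\theta$, then $D(\nu_T^{\cA}\|\lambda_T^{b/N})\le\log(C_0/\theta)$ whenever $|T|\le N/2$. Relative entropy with respect to a product measure is superadditive over disjoint sets of coordinates. Applying this to $\lfloor N/(2j)\rfloor\ge t/(3K)$ random disjoint $j$-sets, we obtain
\begin{equation}\label{eq:han}
\EE_{T\in[N]^{(j)}}D\big(\nu_T^{\cA}\,\big\|\,\lambda_T^{b/N}\big)\le\frac{3K}{t}\log\frac{C_0}{\theta}.
\end{equation}

Let $P_{\cB}$, $P_{\cQ}$ and $P$ be the laws of a pair $(T,A)$, where $T\in[N]^{(j)}$ is uniform and $A$ is drawn from $\nu_T^{\cB}$, $\nu_T^{\cQ}$ and $\lambda_T^{s/N}$, respectively. By~\eqref{eq:han}, $D(P_{\cQ}\|P)=O_K(t^{-1}\log t)$. Since $|A|$ has mean $ja/N$ under $P_{\cB}$, we also have
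\[
D(P_{\cB}\|P)=\EE_TD\big(\nu_T^{\cB}\,\big\|\,\lambda_T^{a/N}\big)+jD\big(\mathrm{Ber}(a/N)\,\big\|\,\mathrm{Ber}(s/N)\big)=O_K(1)+O(jt^2/N^2)=O_K(1).
\]
Let $E$ be the set of pairs at which $P_{\cQ}<P/2$. Then $P(E)\le2(P(E)-P_{\cQ}(E))$, which tends to $0$ as $t\to\infty$ by Pinsker's inequality. The data processing inequality gives $P_{\cB}(E)\log(1/P(E))\le D(P_{\cB}\|P)+\log2$. Hence $P_{\cB}(E)\le\frac12$ for large $t$. Conditional on $(T,S\cap T)=(T,A)\notin E$, the probability that $X\in\cQ$ is
\[
\rho\,\nu_T^{\cQ}(A)\big/\nu_T^{[N]^{(s)}}(A)\ge\rho/(2C_0),
\]
by~\eqref{eq:stirling}. Thus we can take $c=1/(4C_0)$.
\end{proof}

In the last lemma, expectations are uniform, $\chi_Z(X)=(-1)^{|X\cap Z|}$, and $\hat f(Z)=\EE[f\chi_Z]$. It is a variant of the inequality of Chang, Liu and Liu~\cite{CLL}. The proof is the spectral argument of Ellis, Filmus and Friedgut~\cite{EFF}, which we repeat because we need a slightly different statement.

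\begin{lemma}\label{lem:CLL}
Let $f\colon\cP(V)\to\{0,1\}$ be decreasing, and let $R\subseteq V$ be such that $f(X)f(X\sd R)=0$ for all $X$. Then $\sum_{|Z\cap R|\text{ odd}}\hat f(Z)^2=\frac12\EE f$, and every increasing $g\colon\cP(V)\to\RR$ satisfies
\[
\EE f\,\EE g-\EE[fg]\ge\sum_{|Z\cap R|\text{ odd}}\hat f(Z)^2\,\EE\big|g(X)-g(X\sd Z)\big|.
\]
\end{lemma}

\begin{proof}
Put $h(X)=f(X)-f(X\sd R)$. Then $\hat h(Z)=2\hat f(Z)$ if $|Z\cap R|$ is odd, and $\hat h(Z)=0$ otherwise. As $\EE h^2=2\EE f$, the first assertion is Parseval's identity.

Both sides of the inequality are additive over the level sets of $g$. So we may assume that $g$ is the indicator of an up-set $\cU$. The symmetric matrix $M=(\hat h(X\sd Y))_{X,Y\subseteq V}$ satisfies $M\chi_A=h(A)\chi_A$. Let $A\in\cU$ with $f(A)=1$. The function $\phi_A(X)=\mathbf 1[A\subseteq X]$ is supported on $\cU$ and is a linear combination of the $\chi_B$ with $B\subseteq A$. Hence $M\phi_A=\phi_A$ and $M(\chi_R\phi_A)=-\chi_R\phi_A$. The functions $\phi_A$ are linearly independent. Therefore the principal submatrix of $M$ indexed by $\cU$ has each of the eigenvalues $1$ and $-1$ with multiplicity at least $2^m\EE[fg]$. Computing the trace of its square gives
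\[
2\EE[fg]\le\sum_Z\hat h(Z)^2\,\EE[g(X)g(X\sd Z)]=\sum_Z\hat h(Z)^2\Big(\EE g-\tfrac12\EE|g(X)-g(X\sd Z)|\Big),
\]
which rearranges to the claimed inequality.
\end{proof}

\section{Proof of Theorems~\ref{thm:linear} and~\ref{thm:cross}}

Both theorems follow from a bound on the number of critical vertices.

\begin{lemma}\label{lem:few}
If $r\ge1$ and $\cH\subseteq V^{(r)}$ is deficient, then $\cH^\uparrow$ has at most $4r-2$ critical vertices.
\end{lemma}

\begin{proof}
Let $\cU=\cH^\uparrow$ and $\Psi(\cU)=\frac12+\eps$, and suppose that $Q$ is a set of $4r-1$ critical vertices. By Lemma~\ref{lem:identity} and~\eqref{eq:epssmall}, we have $0<\eps\le\frac18$.

Let $x\in Q$, $S\in\cB_x$ and $0<\beta\le\alpha$. Take an $\alpha$-random set $X\subseteq V\setminus x$, and form $X'\subseteq X$ by keeping all of $X\cap S$ and each vertex of $X\setminus S$ with probability $\beta/\alpha$. If $\nabla_x\cU(X)=1$, then $X\notin\cU$ and $X\supseteq H\setminus x$ for some $H\in\cH$ containing $x$. With probability at least $(\beta/\alpha)^{r-1}$ the set $H\setminus x$ is kept, and then $\nabla_x\cU(X')=1$. By~\eqref{eq:critical},
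\[
w_{\cU}(S,x)\ge\int_0^1\int_0^\alpha(\beta/\alpha)^{r-1}\,\EE_\alpha\nabla_x\cU\;d\beta\,d\alpha\ge\frac\eps r.
\]
By~\eqref{eq:Bx}, $\sum_{x\in Q}|\cB_x|\ge3r|\partial\cH|-r|\cH|$. So~\eqref{eq:basic} yields
\[
\big(\tfrac12+\eps\big)\big(|\cH|+|\partial\cH|\big)\ge|\cH|+\eps\big(3|\partial\cH|-|\cH|\big).
\]
This says that $(\frac12-2\eps)(|\partial\cH|-|\cH|)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $I$ be the set of vertices whose link is not expanding, and assume $I\ne\emptyset$. Let $i\in I$ be given by Lemma~\ref{lem:vertex} with $\cU=\cW=\cF^\uparrow$, and let $\cH\subseteq\cF(i)$ be deficient. Since $\cH^\uparrow(\overline x)\subseteq\cU(i,\overline x)$, every $x\in I\setminus i$ is critical for $\cH^\uparrow$. Lemma~\ref{lem:few} gives $|I|-1\le4(k-1)-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Let $I$ be the set of vertices at which neither link is expanding, and assume $I\ne\emptyset$. Let $i\in I$ be given by Lemma~\ref{lem:vertex} with $\cU=\cF^\uparrow$ and $\cW=\cG^\uparrow$. Choose deficient families $\cH_1\subseteq\cF(i)$ and $\cH_2\subseteq\cG(i)$. Every $x\in I\setminus i$ is critical for $\cH_1^\uparrow$ or for $\cH_2^\uparrow$, so $|I|-1\le(4k-6)+(4\ell-6)$.
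\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Suppose that the theorem is false. Then there is a sequence of intersecting families $\cF\subseteq[n]^{(k)}$, with $n\ge2k$ and $n\to\infty$, in which every link is deficient. Clearly $k\ge2$, so $n\le4k-5$ by Theorem~\ref{thm:linear}. We suppress the index of the sequence and assume throughout that $n$ is large.

The family $\cF\cup\{X\subseteq[n]:|X|>n-k\}$ is intersecting. Extend it to a maximal intersecting family $\cM\subseteq\cP([n])$. This is an up-set that contains exactly one set from each complementary pair, so it has no member of size less than $k$. Let $i$ be given by Lemma~\ref{lem:vertex}, applied with both families equal to $\cM$ and with $I=[n]$. Put
\[
V=[n]\setminus i,\quad m=n-1,\quad r=k-1,\quad t=m-2r,\quad\cH=\cF(i),\quad\cU=\cM(i).
\]
Then $t\ge1$ and $m<4r$, the family $\cH$ is deficient, and the up-set $\cU\supseteq\cH$ has the following properties.
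\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} It contains no set of size less than $r$, and it contains all sets of size at least $r+t$.
\item\label{U2} For every $X\subseteq V$, it contains $X$ or $V\setminus X$.
\item\label{U3} Every $x\in V$ is critical for $\cU$.
\end{enumerate}

Write $\Psi(\cU)=\frac12+\eps$. From~\eqref{eq:epssmall} and~\eqref{eq:basic} we get
\begin{equation}\label{eq:slack}
0<\eps\le\frac1{2(m+1)}\qquad\text{and}\qquad W(\cU)<2\eps|\cH|,
\end{equation}
and also $|\partial\cH|\ge(1-4\eps)|\cH|$. Since $\sum_x|\cB_x|=(r+t+1)|\partial\cH|-r|\cH|$, it follows that
\begin{equation}\label{eq:boundary}
(t-1)|\cH|\le\sum_{x\in V}|\cB_x|\le(t+1)|\cH|.
\end{equation}
Moreover $\binom mr\le2^{t+1}\binom{2r-1}{r}$, so~\eqref{eq:KK} gives
\begin{equation}\label{eq:density}
|\cH|\ge\frac54\cdot2^{-t-1}\binom mr.
\end{equation}

We need Friedgut's theorem for uniform families. Such a version is due to Wimmer~\cite{W}; see also Filmus~\cite{Fi}. We derive the form we use directly from Theorem~\ref{thm:Friedgut}.

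\begin{claim}\label{cl:junta}
For every $\eta\in(0,1)$ there is a $C=C(\eta)\ge1$ with the following property. If $m\ge e^{4Ct}$, then there is a $J$-junta $\cH'\subseteq V^{(r)}$ with $|J|\le e^{Ct}$ and $|\cH\sd\cH'|\le\eta|\cH|$.
\end{claim}

\begin{proof}
Let $f$ be the indicator of $\cH$ and $\rho$ its density. Call two $r$-sets adjacent if they share $r-1$ vertices. There are at most $(m-r)\sum_x|\cB_x|$ adjacent pairs $(H,H')$ with $H\in\cH$ and $H'\notin\cH$. By~\eqref{eq:boundary}, $f$ differs on a uniformly random adjacent pair with probability at most $2(t+1)\rho/r$. Now let $(H,H')$ be a random pair of $r$-sets whose law is invariant under the permutations of $V$, and join them by a uniformly random shortest path. Given the length of the path, each step is a uniform adjacent pair. Hence
\begin{equation}\label{eq:swap}
\PP\big(f(H)\ne f(H')\big)\le\frac{8(t+1)\rho}{m}\,\EE|H\setminus H'|.
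\end{equation}

For an ordering $\pi$ of $V$ and $Y\subseteq V$, list first $Y$ and then $V\setminus Y$, each in the order $\pi$. Let $Y_\pi$ consist of the first $r$ vertices of this list, and put $f_\pi(Y)=f(Y_\pi)$. Changing one coordinate of $Y$ turns $Y_\pi$ into an equal or adjacent set. Also $|Y_\pi\sd Y|=\big||Y|-r\big|$, which for uniform $Y$ has mean at most $(\sqrt m+t)/2\le\sqrt m$. So for independent uniform $\pi,\pi',Y$, inequality~\eqref{eq:swap} gives
\[
\EE\,\mathrm{Inf}(f_\pi)\le8(t+1)\rho\qquad\text{and}\qquad\PP\big(f_\pi(Y)\ne f_{\pi'}(Y)\big)\le8(t+1)\rho/\sqrt m.
\]
By Markov's inequality, we can fix $\pi$ so that both bounds hold with $24$ in place of $8$. Theorem~\ref{thm:Friedgut} gives a $J$-junta $f'$ with $|J|\le\exp(O(t/\eta))$ and $\PP(f'(Y)\ne f_\pi(Y))\le\eta\rho/2$. The set $H=Y_{\pi'}$ is uniform in $V^{(r)}$, and $\PP(H\cap J\ne Y\cap J)\le|J|/\sqrt m$. Therefore
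\[
\PP\big(f(H)\ne f'(H)\big)\le\frac{\eta\rho}2+\frac{24(t+1)\rho+|J|}{\sqrt m}.
\]
By~\eqref{eq:density}, this is at most $\eta\rho$ if $C$ is large enough.
\end{proof}

Passing to a subsequence, we may assume that either $t\to\infty$ or $t$ is constant.

\subsection{The case \texorpdfstring{$t\to\infty$}{of unbounded t}}

We show that $W(\cU)\ge2\eps|\cH|$, contrary to~\eqref{eq:slack}. In order to apply Lemma~\ref{lem:mixing}, we need lower bounds on $\eps$ and on the sizes of the families $\cB_x$.

\begin{claim}\label{cl:gap}
We have $\eps>\dfrac1{2000\,r(t+1)}$.
\end{claim}

\begin{proof}
Suppose not, and identify $V$ with $[m]$. Apply the usual shifts (see~\cite{F87}) to $\cH$ and $\cU$ simultaneously. They preserve $|\cH|$, $\Psi(\cU)$, the inclusion $\cH\subseteq\cU$ and the property of being an up-set, and they do not increase $|\partial\cH|$. They also preserve~\ref{U2}. Indeed, consider the shift from $b$ to $a$ and a partition $Y\cup Y'$ of $V\setminus\{a,b\}$. At least two of $Y\cup a$, $Y\cup b$, $Y'\cup a$, $Y'\cup b$ lie in $\cU$, both before and after the shift. If $Y\cup a\notin\cU$ afterwards, then $Y\cup b\notin\cU$, and so $Y'\cup b\in\cU$. We do not use~\ref{U3} in this proof, so we may assume that $\cH$ is shifted.

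For $2r-1\le z\le m$, let $\cH_z=\cH\cap[z]^{(r)}$ and $h_z=|\cH_z|$. For $z\ge2r$, let $\cK_z=\cH_z(z)$ and $\kappa_z=|\cK_z|=h_z-h_{z-1}$. Write $e(\cA)=|\cA|-|\partial\cA|$. Splitting the shadow according to the vertex $z$, as in~\cite[Lemma~2.1]{SS}, gives
\begin{equation}\label{eq:split}
e(\cH_z)\le e(\cH_{z-1})+e(\cK_z).
\end{equation}

Let $\theta$ be the density of $\cH_{2r}$. The family of all $X$ for which both $X\cap[2r]$ and $[2r]\setminus X$ lie in $\cH$ has $\Psi$-value at least $(2\theta-1)/(2r+1)$. For such $X$, both $X$ and $V\setminus X$ lie in $\cU$. So~\ref{U2} yields $2\eps\ge(2\theta-1)/(2r+1)$, whence $\theta\le\frac35$. As $\cH$ is shifted, no $2r$-set spans more members of $\cH$ than $[2r]$ does. By averaging, for all $z\ge2r$,
\begin{equation}\label{eq:fourfifths}
h_z+|\partial\cH_z|\le\frac35\binom zr+\binom z{r-1}\le\frac45\binom{z+1}r.
\end{equation}

Again by shiftedness, every $r$-subset of $[z]$ that contains a member of $\cK_z$ lies in $\cH_z$. Thus $\cU_z=\cH_z^\uparrow\cup\cK_z$ is an up-set in $\cP([z])$, and
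\[
\Psi(\cU_z)\le\tfrac12+\eps+\omega_z,\qquad\text{where}\quad\omega_z=\frac{\kappa_z}{(z+1)\binom z{r-1}}=\frac{\kappa_z}{r\binom{z+1}r}.
\]
Apply~\eqref{eq:basic} with the up-set $\cU_z$, first to $\cH_z$ and then to $\cK_z$. Using $\cK_z\subseteq\cU_z\cap\partial\cH_z$ and~\eqref{eq:fourfifths} in the first application, we obtain
\begin{equation}\label{eq:two}
\big(\tfrac12+\eps\big)e(\cH_z)\le2\eps h_z-\frac{\kappa_z}{5r}
\qquad\text{and}\qquad
e(\cK_z)\le4(\eps+\omega_z)\kappa_z.
\end{equation}

Call $z\in\{2r,\dots,m\}$ \emph{heavy} if $\kappa_z>20r\eps h_z$. If $z$ is heavy, then $e(\cH_z)\le-2\eps h_z$ by~\eqref{eq:two}. Otherwise $\omega_z\le20\eps$, and so $e(\cK_z)\le84\eps\kappa_z$. Let $y$ be the largest heavy index, or $y=2r-1$ if there is none. Then
\[
h_m-h_y=\sum_{z>y}\kappa_z\le20r\eps(t+1)h_m\le h_m/100 .
\]
If $y$ is heavy, then~\eqref{eq:split} gives $e(\cH)\le-2\eps h_y+84\eps(h_m-h_y)<0$. If $y=2r-1$, then $\kappa_z\le\frac1{99}\binom{2r-1}r\le\binom{2r-3}{r-1}$ for every $z$. By~\eqref{eq:KK}, neither $\cH_{2r-1}$ nor any $\cK_z$ is then deficient, so $e(\cH)\le0$ by~\eqref{eq:split}. Both cases contradict the deficiency of $\cH$.
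\end{proof}

\begin{claim}\label{cl:mass}
There is an absolute constant $C_1$ such that for large $t$, the set $V^*$ of vertices $x$ for which $\cB_x$ has density at least $e^{-C_1t}$ in $(V\setminus x)^{(r-1)}$ satisfies $\sum_{x\in V^*}|\cB_x|\ge t|\cH|/2$.
\end{claim}

\begin{proof}
Let $\eta=1/100$ and let $C=C(\eta)$ be as in Claim~\ref{cl:junta}. It suffices to find a set $J$ with
\begin{equation}\label{eq:J}
|J|\le e^{4Ct}\qquad\text{and}\qquad\sum_{x\notin J}|\cB_x|\le t|\cH|/4.
\end{equation}
Indeed, the vertices $x\in J$ with $|\cB_x|<e^{-4Ct}|\cH|$ contribute at most $|\cH|$ to the sum in~\eqref{eq:boundary}, and by~\eqref{eq:density} all other vertices of $J$ lie in $V^*$ for $C_1=4C+2$.

If $m<e^{4Ct}$, take $J=V$. Otherwise take $J$ from Claim~\ref{cl:junta}, so that $(t+1)|J|\le m/4$. Let $g(X)=\PP(\sigma(X)\in\cU)$, where $\sigma$ is a uniform permutation of $V$ fixing $J$ pointwise. Then $g$ is increasing and $\Psi(g)=\frac12+\eps$. By~\ref{U1}, it equals $0$ on sets of size less than $r$ and $1$ on sets of size at least $r+t$. Since $\sigma$ preserves the junta $\cH'$, we have $\sum_{H\in\cH}(1-g(H))\le2\eta|\cH|$. For uniform $\beta$, the size of the random set in $\EE_H^{1,\beta}$ is uniform on $\{r,\dots,m\}$. Thus
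\[
\int_0^1\EE_H^{1,\beta}(1-g)\,d\beta\le\frac{t}{m-r+1}\big(1-g(H)\big)\le\frac{2t}m\big(1-g(H)\big).
\]
Now~\eqref{eq:identity} and~\eqref{eq:slack} give $W(g)\le(1+4\eta t)|\cH|/m$.

Fix $S\in\partial\cH$. By~\eqref{eq:in}, $\sum_{x\notin S}w_g(S,x)>\frac12$. Only the $t+1$ sizes $r-1\le s\le r+t-1$ contribute to~\eqref{eq:erasure}, so each weight is at most $(t+1)/m$. Hence the vertices of $J$ contribute at most $\frac14$ to this sum. The weights with $x\notin S\cup J$ are all equal by symmetry, so each of them is at least $1/(4m)$. It follows that $\sum_{x\notin J}|\cB_x|\le4mW(g)\le(4+16\eta t)|\cH|$, which gives~\eqref{eq:J} for large $t$.
\end{proof}

Let $c$ be the constant of Lemma~\ref{lem:mixing} and put $K=\max\{C_1,16/c\}$. Fix $x\in V^*$, and let $\rho_s$ be the density of
\[
\cQ_s=\{X\in(V\setminus x)^{(s)}:\nabla_x\cU(X)=1\}.
\]
By~\ref{U1}, $\rho_s=0$ unless $r-1\le s\le r+t-1$. By~\ref{U3}, \eqref{eq:critical} and Claim~\ref{cl:gap},
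\[
\sum_s\rho_s=m\Psi(\nabla_x\cU)\ge m\eps>\frac1{1000(t+1)}.
\]
So for large $t$, the terms with $\rho_s\ge t^{-3}$ sum to at least $m\eps/2$. For each of these $s$ and each $j\le K(m-1)/t$, apply Lemma~\ref{lem:mixing} to $\cB_x$ and $\cQ_s$, with $N=m-1$ and $a=r-1$. Its size conditions hold because $2r<m<4r$. By~\eqref{eq:erasure},
\[
\frac1{|\cB_x|}\sum_{S\in\cB_x}w_{\cU}(S,x)\ge\frac1{m(m+1)}\cdot\frac{K(m-1)}t\cdot\frac{cm\eps}2\ge\frac{4\eps}t.
\]
Summing over $x\in V^*$ and using Claim~\ref{cl:mass}, we get $W(\cU)\ge2\eps|\cH|$. This contradicts~\eqref{eq:slack}.

\subsection{The case of constant \texorpdfstring{$t$}{t}}

We pass to a limit on the space $\cP(\NN)$ with the uniform product measure. Fourier coefficients on this space are indexed by finite sets, and for a decreasing function $f$ we put $B(f)=\sum_{x\in\NN}\hat f(x)$. All terms of this sum are non-negative.

For each $j\ge2$ and all large $m$, Claim~\ref{cl:junta} with $\eta=1/j$ gives a set $J_j$ whose size is bounded in terms of $j$ and $t$. Identify $V$ with $[m]$ by listing first the vertices of $J_2$, then the remaining vertices of $J_3$, and so on for as long as these sets are defined. For $A\subseteq[L]$, let $\PP^L_{s,A}$ be the uniform measure on the sets $X\in V^{(s)}$ with $X\cap[L]=A$. After passing to a diagonal subsequence, the limits
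\[
u_L(A)=\lim\PP^L_{r,A}(X\in\cH)\qquad\text{and}\qquad v_L(A)=\lim\sum_{s=r}^{r+t-1}\PP^L_{s,A}(X\notin\cU)
\]
exist for all $L$ and $A$. For $s=m/2+O(1)$, the trace of a uniform $s$-set on a fixed initial segment is asymptotically uniform. Hence $(u_L)$ and $(v_L)$ are bounded martingales on $\cP(\NN)$. Let $u$ and $v$ be their limits, and put $\mu=\EE u$. By~\eqref{eq:density},
\begin{equation}\label{eq:mu}
\mu>2^{-t-1}.
\end{equation}
Pointwise statements about $u$ and $v$ are meant to hold almost everywhere. We use only countably many of them, so they hold simultaneously on a set of full measure that is closed under changing finitely many coordinates. All points are taken from this set.

\begin{claim}\label{cl:limit}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} The function $u$ takes values in $\{0,1\}$, every $u_L$ is decreasing, and $B(u)\le(t+1)\mu$.
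\item\label{b} We have $0\le v\le t(1-u)$, and every function $g_L(A)=|A|-v_L(A)$ is increasing.
\item\label{c} We have $\EE v+\hat v(x)=\EE[v\mid x\notin X]\ge t/2$ for all $x\in\NN$.
\item\label{d} If $t\ge2$ and $A,A'\subseteq[L]$ satisfy $|A\cup A'|\ge L-1$, then $u_L(A)+u_L(A')\le1$.
\end{enumerate}
\end{claim}

\begin{proof}
\ref{a} By the choice of the labelling, $\EE\min\{u_L,1-u_L\}\le1/j$ for every $j$ and all large $L$. So $u$ is Boolean. Deleting a random vertex of $X\setminus[L]$ shows that $\PP^L_{r-1,A}(X\in\partial\cH)\ge\PP^L_{r,A}(X\in\cH)$ for every $A$. On the other hand, $|\partial\cH|<|\cH|$ and $\binom m{r-1}\sim\binom mr$. Averaging over $A$, we conclude that
\[
\lim\PP^L_{r-1,A}(X\in\partial\cH)=u_L(A)\qquad\text{for every }A\subseteq[L].
\]
For $x\in[L]\setminus A$ we have $\PP^L_{r-1,A}(X\in\partial\cH)\ge\PP^L_{r,A\cup x}(X\in\cH)$, so $u_L$ is decreasing. Furthermore, \eqref{eq:Bx} now gives $|\cB_x|/\binom mr\to\hat u(x)$, and the bound on $B(u)$ follows from~\eqref{eq:boundary}.

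\ref{b} Adding random vertices outside $[L]$ shows that $\PP^L_{s,A}(X\in\cU)\ge\PP^L_{r,A}(X\in\cH)$ for $s\ge r$. Hence $v_L\le t(1-u_L)$. For $x\in[L]\setminus A$ we have $\PP^L_{s+1,A\cup x}(X\notin\cU)\le\PP^L_{s,A}(X\notin\cU)$, so $v_L(A\cup x)\le v_L(A)+1$.

\ref{c} Let $\Sigma$ be the sum, over $r\le s<r+t$, of the proportion of $s$-subsets of $V\setminus x$ that are not in $\cU$. By~\ref{U1} and~\ref{U3}, $r+t-\Sigma=m\Psi(\cU(\overline x))\le r+t/2$. Thus $\Sigma\ge t/2$, and $\Sigma$ tends to $\EE[v\mid x\notin X]$.

\ref{d} Summing the inequalities $|\partial\cF(x)|<|\cF(x)|$ over all $x\in[n]$ gives $(k-1)|\partial\cF|<k|\cF|$. So the number of pairs $(S,y)$ with $S\in\partial\cF$, $y\notin S$ and $S\cup y\notin\cF$ is
\begin{equation}\label{eq:pairs}
(n-k+1)|\partial\cF|-k|\cF|<(t+1)|\partial\cF|=O\Big(\binom mr\Big).
\end{equation}
As $u_L$ is decreasing, we may assume that $A\cap A'=\emptyset$. Choose uniformly a triple $(H,H',y)$, where $H,H'\in V^{(r)}$ are disjoint sets with traces $A$ and $A'$ on $[L]$, and $y\in V\setminus(H\cup H'\cup[L])$. Such triples exist because $t\ge2$. If $H,H'\in\cH$, then $H'\in\partial\cF$, while $H'\cup y$ is disjoint from $H\cup i\in\cF$. In that case $(H',y)$ is counted in~\eqref{eq:pairs}. But $(H',y)$ is uniform on a set of $\Omega_L\big(m\binom mr\big)$ pairs. Hence $\PP(H,H'\in\cH)\to0$. Since $H$ and $H'$ have laws $\PP^L_{r,A}$ and $\PP^L_{r,A'}$, this proves~\ref{d}.
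\end{proof}

It remains to show that Claim~\ref{cl:limit} is incompatible with~\eqref{eq:mu}.

First let $t=1$. By~\ref{b} and~\ref{c}, $\hat u(x)\le\frac12-\mu$ for all $x$. Since $u$ is Boolean and decreasing, $\sum_{Z\ni x}\hat u(Z)^2=\frac14\PP(\nabla_xu\ne0)=\frac12\hat u(x)$. Together with Parseval's identity and~\ref{a}, this gives
\[
\sum_{|Z|\ge3}(|Z|-2)\hat u(Z)^2=\frac{B(u)}2-2\mu(1-\mu)+\sum_x\hat u(x)^2\le(1-\mu)\big(B(u)-2\mu\big)\le0.
\]
So $u$ has degree at most $2$. It is not constant, since $0<\mu\le\frac12$. Hence some $\nabla_xu$ is a non-zero function of degree at most $1$, and such a function is non-zero with probability at least $\frac12$. Then $\hat u(x)\ge\frac14$ and $\mu\le\frac14$, contrary to~\eqref{eq:mu}.

From now on let $t\ge2$. For a finite set $Z$, put
\[
\Delta_Z(X)=|Z\cap X|-|Z\setminus X|-v(X)+v(X\sd Z).
\]

\begin{claim}\label{cl:equality}
We have $B(u)=(t+1)\mu$. Moreover, if $\hat u(Z)\ne0$ and $\emptyset\ne X\cap Z\ne Z$, then $\Delta_Z(X)=0$.
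\end{claim}

\begin{proof}
For $\theta\in(0,1)$, the functions $f_{L,\theta}=\mathbf 1[u_L>\theta]$ are decreasing, and they converge to $u$ almost everywhere and in $L^2$. By Fatou's lemma, $\liminf_LB(f_{L,\theta})\ge B(u)$ for every $\theta$. Also $\int_0^1B(f_{L,\theta})\,d\theta=B(u_L)\le B(u)$, so a second application of Fatou's lemma gives equality for almost every $\theta$. Fix such a $\theta>\frac12$, and let $L\to\infty$ along a subsequence on which $B(f_{L,\theta})\to B(u)$.

Let $Y\subseteq\NN$ with $|Y|\le1$. By~\ref{b} and~\ref{d}, Lemma~\ref{lem:CLL} applies to $f=f_{L,\theta}$, $g=g_L$ and $R=[L]\setminus Y$. The left side of its inequality equals $\frac12B(f)-\EE f\,\EE v+\EE[fv_L]$. As $uv=0$, in the limit we obtain
\[
\frac{B(u)}2-\mu\,\EE v\ge\sum_{|Z\setminus Y|\text{ odd}}\hat u(Z)^2\,\EE|\Delta_Z|
\qquad\text{and}\qquad
\sum_{|Z\setminus Y|\text{ odd}}\hat u(Z)^2=\frac\mu2.
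\]
For every $x\in Z$, property~\ref{c} gives
\[
\EE|\Delta_Z|\ge-\EE[\chi_x\Delta_Z]=1+2\hat v(x)\ge t+1-2\EE v.
\]
Hence $B(u)\ge(t+1)\mu$, and by~\ref{a} equality holds throughout. Every non-empty $Z$ has $|Z\setminus Y|$ odd for some choice of $Y$. So if $\hat u(Z)\ne0$, then $|\Delta_Z|=-\chi_x\Delta_Z$ for all $x\in Z$. When $\emptyset\ne X\cap Z\ne Z$, both signs occur among these $\chi_x(X)$, which forces $\Delta_Z(X)=0$.
\end{proof}

Call a finite set $A$ a \emph{face} if $\PP(A\subseteq X\text{ and }u(X)=1)>0$.

\begin{claim}\label{cl:face}
If $x\ne y$ and $\{x,y\}$ is a face, then $\nabla_x\nabla_yu=0$.
\end{claim}

\begin{proof}
Take $X\supseteq\{x,y\}$ with $u(X)=1$. Suppose that $\hat u(Z)\ne0$ for some $Z$ containing $x$, $y$ and a third vertex $z$. By~\ref{b}, the function $G(A)=|A|-v((X\setminus Z)\cup A)$ is increasing on $\cP(Z)$, with $G(\{x\})=1$ and $G(\{x,y\})=2$. By Claim~\ref{cl:equality}, $G(A)=G(Z\setminus A)$ whenever $\emptyset\ne A\ne Z$. This leads to the contradiction
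\[
2=G(\{x,y\})\le G(Z\setminus z)=G(\{z\})\le G(Z\setminus x)=G(\{x\})=1.
\]
So $\nabla_x\nabla_yu$ is constant. It vanishes at $X$, since $u$ is decreasing.
\end{proof}

Let $\Lambda$ be the set of all $x$ for which $\{x\}$ is not a face. Let $\Gamma$ be the graph on $\NN\setminus\Lambda$ whose edges are the pairs that are not faces. A random set meets any given infinite set almost surely. Hence $\Lambda$ is finite and every vertex of $\Gamma$ has finite degree.

There are no edges $xx'$ and $yy'$ of $\Gamma$ such that $x\ne y$ and both $\{x,y\}$ and $\{x',y'\}$ are faces, where $x'=y'$ is allowed. Otherwise, take $X\supseteq\{x',y'\}$ with $u(X)=1$. Then $u$ vanishes at $X\cup x$, $X\cup y$ and $X\cup\{x,y\}$, contrary to Claim~\ref{cl:face}. The case $x'=y'$ shows that every component of $\Gamma$ is a clique. The general case then shows that at most one component contains an edge. Let $Q$ be this finite component, or $Q=\emptyset$ if $\Gamma$ has no edges, and put $q=|Q|$.

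Let $x\notin\Lambda\cup Q$. By Claim~\ref{cl:face}, $\nabla_xu$ depends only on the coordinates in $\Lambda$. It vanishes when $X$ meets $\Lambda$. Since $\{x\}$ is a face, it also vanishes at some $X$ disjoint from $\Lambda$. Thus $\nabla_xu=0$. It follows that $u$ depends only on $\Lambda\cup Q$, and hence
\[
u(X)=\mathbf 1\big[X\cap\Lambda=\emptyset\text{ and }|X\cap Q|\le1\big].
\]
By Claim~\ref{cl:equality},
\[
t+1=\frac{B(u)}\mu=|\Lambda|+\frac{q(q-1)}{q+1}=|\Lambda|+q-2+\frac2{q+1}.
\]
The right side is not an integer if $q\ge2$. So $Q=\emptyset$ and $|\Lambda|=t+1$, which gives $\mu=2^{-t-1}$. This contradicts~\eqref{eq:mu} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Corollary~\ref{cor:KKP}}

For completeness we give the reduction, which is due to Frankl~\cite{F21}. Let $\cF$ be a non-empty $(2\ell+1)$-union antichain, and let $\cE$ consist of its members of the largest size $s$. Replacing $\cE$ by $\partial\cE$ gives another $(2\ell+1)$-union antichain, and it changes the degree of each vertex $i$ by $|\partial\cE(i)|-|\cE(i)|$.

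If $s\ge\ell+2$, then any two members of $\cE$ share at least three vertices. All links of $\cE$ are then intersecting, and by Theorem~\ref{thm:Katona} no degree decreases. If $s=\ell+1$, then $\cE$ is intersecting. By Theorem~\ref{thm:main} or Theorem~\ref{thm:linear} with $k=\ell+1$, the degree of some vertex does not decrease.

We therefore reach an antichain of sets of size at most $\ell$, together with a vertex $i$ whose degree is at least its degree in $\cF$. The link of $i$ is an antichain of sets of size at most $\ell-1$ on $n-1\ge2\ell+1$ vertices. By the LYM inequality it has at most $\binom{n-1}{\ell-1}$ members.\qed

\begin{thebibliography}{99}

\bibitem{CLL} F. Chang, H. Liu and M. Liu, \emph{A proof of Chv\'atal's conjecture via a sharp correlation inequality}, arXiv:2609.19123 (2026).

\bibitem{EFF} D. Ellis, Y. Filmus and E. Friedgut, \emph{Chv\'atal's conjecture: a proof from The Book}, arXiv:2609.28404 (2026).

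\bibitem{Fi} Y. Filmus, \emph{Orthogonal basis for functions over a slice of the Boolean hypercube}, arXiv:1406.0142.

\bibitem{F76} P. Frankl, \emph{Generalizations of theorems of Katona and Milner}, Acta Math. Acad. Sci. Hungar. \textbf{27} (1976), 359--363.

\bibitem{F87} P. Frankl, \emph{The shifting technique in extremal set theory}, Surveys in Combinatorics 1987, Cambridge Univ. Press, 1987, 81--110.

\bibitem{F21} P. Frankl, \emph{Minimum degree and diversity in intersecting antichains}, Acta Math. Hungar. \textbf{163} (2021), 652--662.

\bibitem{FK} P. Frankl and G. O. H. Katona, \emph{On strengthenings of the intersecting shadow theorem}, arXiv:2101.03015 (2021).

\bibitem{Fr} E. Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica \textbf{18} (1998), 27--35.

\bibitem{K64} G. O. H. Katona, \emph{Intersection theorems for systems of finite sets}, Acta Math. Acad. Sci. Hungar. \textbf{15} (1964), 329--337.

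\bibitem{K68} G. O. H. Katona, \emph{A theorem of finite sets}, Theory of Graphs (Tihany, 1966), Academic Press, 1968, 187--207.

\bibitem{Kr} J. B. Kruskal, \emph{The number of simplices in a complex}, Mathematical Optimization Techniques, Univ. of California Press, 1963, 251--278.

\bibitem{LM} X. Liu and D. Mubayi, \emph{Tight bounds for Katona's shadow intersection theorem}, arXiv:2005.06999 (2020).

\bibitem{Ow} G. Owen, \emph{Multilinear extensions of games}, Management Sci. \textbf{18} (1972), 64--79.

\bibitem{SS} M. Sales and B. Sch\"ulke, \emph{A local version of Katona's intersection theorem}, arXiv:2206.04278 (2022).

\bibitem{Sh} L. S. Shapley, \emph{A value for $n$-person games}, Contributions to the Theory of Games II, Princeton Univ. Press, 1953, 307--317.

\bibitem{W} K. Wimmer, \emph{Low influence functions over slices of the Boolean hypercube depend on few coordinates}, Proc. 29th IEEE Conference on Computational Complexity, 2014, 120--131.

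\end{thebibliography}

\end{document}
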